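# Binary Images of Doubly Transitive Codes: Polynomial Gap to Capacity over the Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubly transitive linear codes achieve the capacity of the erasure channel. At length $N$, the known proofs based on symmetry guarantee a gap to capacity that is only inverse polylogarithmic in $N$. We show that a polynomial gap holds for every doubly transitive code over $\mathbb F_{2^k}$, $k\ge2$, when each symbol is expanded in a randomly chosen binary basis and sent over the binary erasure channel. The field is fixed, the expansion costs no rate, and the scaling exponent is at most $2+O(k^{-c})$ for some $c>0$, where $2$ is optimal. For extended BCH codes the result holds for the block error probability. It also covers two interleaved codewords of any doubly transitive binary code, once random $2\times2$ kernels are applied at an arbitrarily small fixed fraction of the positions. The proof follows a path of channels of equal capacity, along which an isoperimetric inequality becomes a differential inequality for the width of the decoding transition.

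## I. Introduction

Kudekar *et al.* [1] proved that linear codes with a doubly transitive permutation group achieve the capacity of erasure channels under symbol-wise maximum a posteriori (MAP) decoding. Their theorem covers Reed–Muller (RM), extended Bose–Chaudhuri–Hocquenghem (BCH) and extended quadratic residue (QR) codes. It was extended to certain cyclic codes in [2]. At length $N$, it guarantees a gap to capacity of order $1/\log N$, and the finer threshold theorems of [3] give polylogarithmic improvements for some groups. The guaranteed length is therefore superpolynomial in the inverse gap.

If length $\delta^{-\mu+o(1)}$ suffices at gap $\delta$ and fixed error probability, the family is said to have *scaling exponent* at most $\mu$. No family does better than $\mu=2$ [4], and polar codes approach this value as their kernel grows [5]. The value $2$ was recently established for RM codes over the binary erasure channel (BEC) by exploiting their recursive structure [6]. For codes of large distance, the block error transition is known to be polynomially narrow [7], but this does not locate it relative to capacity. Random binary images of Reed–Solomon codes can be analyzed through their weight enumerators [8], at the price of a field that grows with $N$. To our knowledge, no finite scaling exponent has been derived from double transitivity alone, and none is known for BCH or QR codes over a fixed field, or for their binary images.

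Here we prove that double transitivity suffices for random binary images of codes over $\mathbb F_{2^k}$, for every $k\ge2$. At gap $\delta$, the average bit erasure probability is $O(N^{-2\beta}\delta^{-2})$, where $\beta>0$ for all $k\geq 2$ and $\beta\ge\frac12-O(k^{-c})$. Only the symmetry of the rank function of the code is used. The randomness of the bases is needed in the proof: the case $k=1$, and that of an arbitrary prescribed basis, remain open.

The binary image is first compared with a model in which symbols are erased fractionally. The variance of the received fractions is then reduced while their mean stays fixed. Along this path we track the variance of the extrinsic threshold, which is also the quantity studied in [6]. Comparisons between erasure laws of equal mean appear in [9] as well. The new observation is that the derivative along the path bounds the *vertex boundary* of the decoding events from above. An inequality of Talagrand and Eldan–Gross type [10], [11] bounds this boundary from below, with a logarithmic gain. That logarithm now acts as a rate of exponential decay, which produces a power of $N$.

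Section II collects definitions and tools. The reduction to fractional erasures is given in Section III, and the fractional model is analyzed in Section IV. Section V derives the coding theorems, and Section VI concludes.

## II. Preliminaries

### A. Notation

We write $[N]=\{1,\dots,N\}$ and $x_+=\max\{x,0\}$. For a vector $z$ and a set $A$, let $z(A)=\sum_{i\in A}z_i$. The BEC is parametrized by the probability $p$ that a bit is *received*, so its capacity is $p$. A number $a\in(0,1/4]$ is fixed throughout, and all rates satisfy $R\in[2a,1-2a]$.

### B. Symmetric Codes

Let $q=2^k$ with $k\ge 2$, and let $\mathcal C\subseteq\mathbb F_q^N$ be a linear code of rate $R$. Its rank function $r(A)$ is the dimension of the projection of $\mathcal C$ onto $A\subseteq[N]$. This function is submodular, and adding one element to $A$ increases it by $0$ or $1$.

**Definition 1.** The code is *$M$-symmetric* if $r$ is invariant under a transitive permutation group of $[N]$ in which the stabilizer of position $1$ has all its orbits on $\{2,\dots,N\}$ of size at least $M$.

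A doubly transitive code is $(N-1)$-symmetric. Monomial automorphisms may be used here, since they preserve $r$. Transitivity and $R>0$ give $r(\{i\})=1$ for all $i$.

### C. Binary Images

Let $E$ be the space of $\mathbb F_2$-linear maps $\mathcal C\to\mathbb F_2$. Let $E_i\subseteq E$ consist of the maps that depend only on symbol $i$. Then $\dim E_i=k$ and $\dim\sum_{i\in A}E_i=kr(A)$.

A *binary image* is specified by an ordered basis of each $E_i$. A codeword is sent as the values of these $n=kN$ maps. The image has rate $R$, and its minimum distance is at least that of $\mathcal C$.

**Definition 2.** Fix arbitrary reference bases and $\theta\in(0,1]$. In the ensemble $\mathscr B(\mathcal C,\theta)$, independently for each $i$, the basis of $E_i$ is uniformly random with probability $\theta$ and equals the reference basis otherwise.

The bases are part of the code and are known to the decoder. Let $V_i\subseteq E_i$ be the span of the maps whose values are received. The ensemble average of the conditional entropy of the codeword, in bits per channel use, is
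$$
\bar H(p)=R-\frac1n\,\mathbb E\dim\sum_{i=1}^NV_i. \tag{1}
$$

### D. Two Tools

The first tool is Rado's theorem in its defect form [12, Ch. 7]. For finite nonempty sets of vectors $X_1,\dots,X_l$, the largest dimension of the span of a choice $x_1\in X_1,\dots,x_l\in X_l$ is
$$
\min_{J\subseteq[l]}\Big\{\dim\operatorname{span}\bigcup_{j\in J}X_j+l-|J|\Big\}. \tag{2}
$$

For the second, let $\Omega$ be a finite probability space whose atoms have mass at least $\lambda$, and give $\Omega^l$ the product measure. A *$y$-line* is obtained by fixing all coordinates except the $y$-th. For $f:\Omega^l\to\{0,1\}$, let $\mathrm{Inf}_y$ be the probability that $f$ is nonconstant on the $y$-line through a random point. The following variant of the inequalities in [10], [11] is proved in the Appendix.

**Lemma 1.** Suppose that $\mathcal S\subseteq\Omega^l$ meets every line on which $f$ is nonconstant. For every $\Lambda\ge2$,
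$$
\operatorname{Var}f\le C_\lambda\sqrt{\frac{\mathbb P(\mathcal S)\sum_y\mathrm{Inf}_y}{\ln\Lambda}}+\sqrt{\Lambda\sum_y\mathrm{Inf}_y^2},
$$
where $C_\lambda$ depends only on $\lambda$.

## III. Relations Between Binary Images and Fractional Erasures

For $z\in[0,1]^N$, define the *fractional rank*
$$
\Phi(z)=\min_{A\subseteq[N]}\{r(A)+z(A^c)\}.
$$
It models the information obtained when a fraction $z_i$ of symbol $i$ is received. It equals $0$ at the all-zero vector and $RN$ at the all-one vector.

**Lemma 2.** Write $z=(z_1,z')$ and $\tau(z')=\Phi(1,z')-\Phi(0,z')$. Then $\tau\in[0,1]$ and
$$
\Phi(z)=\Phi(0,z')+\min\{z_1,\tau(z')\}. \tag{3}
$$
Raising one entry of $z'$ by $x$ lowers $\tau$ by an amount in $[0,x]$. The same statements hold for every position in place of $1$.

*Proof.* Minimizing separately over $A\not\ni1$ and $A\ni1$ gives $\Phi(z)=\min\{\alpha+z_1,\alpha'\}$, where $\alpha$ and $\alpha'$ depend only on $z'$. The increments of $r$ lie in $[0,1]$, so $\alpha\le\alpha'\le\alpha+1$. This proves (3).

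Let $A$ and $B$ be minimizers for $z$ and $\tilde z$. Use $A\cup B$ for the entrywise maximum $z\vee\tilde z$ and $A\cap B$ for the entrywise minimum $z\wedge\tilde z$. Submodularity of $r$ gives
$$
\Phi(z\vee\tilde z)+\Phi(z\wedge\tilde z)\le\Phi(z)+\Phi(\tilde z),
$$
so $\tau$ is nonincreasing. Finally, raising an entry by $x$ raises each of $\Phi(0,z')$ and $\Phi(1,z')$ by an amount in $[0,x]$. ∎

We next determine which fractions correspond to a binary image. Let $B\sim\mathrm{Bin}(k,p)$, and let $V$ be a uniformly random $B$-dimensional subspace of $\mathbb F_2^k$. Denote by $g_1(w)$ the mean dimension of the projection of $V$ onto the first $w$ coordinates, and put
$$
g(w)=\theta g_1(w)+(1-\theta)pw,\qquad w=0,\dots,k.
$$
The increments of $g_1$ lie in $[0,1]$. They are nonincreasing, because projected dimension is submodular and the coordinates are exchangeable. Hence there is a random variable $D\in\{0,\dots,k\}$ with $\mathbb P(D\ge w)=g(w)-g(w-1)$ for $w\in[k]$. It satisfies
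$$
\mathbb E\min\{D,w\}=g(w),\qquad \mathbb ED=pk.
$$

**Lemma 3.** If $D_1,\dots,D_N$ are independent copies of $D$, then
$$
\mathbb E\dim\sum_iV_i\ \ge\ k\,\mathbb E\,\Phi(D_1/k,\dots,D_N/k).
$$

*Proof.* Let $\Gamma_1,\dots,\Gamma_N$ be $k\times k$ matrices of independent indeterminates. Extend all spaces to the field $\mathbb K$ of rational functions in these indeterminates over $\mathbb F_2$. This preserves dimensions. Identify $E_i$ with $\mathbb K^k$ through its reference basis, and let $V_i^*$ be the span of the first $D_i$ columns of $\Gamma_i$.

We replace $V_i$ by $V_i^*$, one position at a time, and show that the mean dimension of the sum never increases. At step $i$, condition on the other $N-1$ spaces. Call their sum $U$, and put $w=\dim(U+E_i)-\dim U$. The space $U$ is defined without the entries of $\Gamma_i$. Adding $V_i^*$ therefore raises its dimension by $\min\{D_i,w\}$, which has mean $g(w)$. We must show that adding $V_i$ gains at least as much on average.

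For the reference basis, some $w$ basis vectors are independent modulo $U$, so the mean gain is at least $pw$.

For a uniform basis, $V_i$ is distributed as the span of its first $B$ vectors, with $B$ independent of the basis. Suppose that the first $j$ vectors, with span $W$, have gained $t$. The next vector is uniform over the $2^k-2^j$ binary vectors outside $W$. It gains nothing exactly when it lies in $(U+W)\cap E_i$, a space of dimension $k-w+t$. This space contains at most $2^{k-w+t}$ binary vectors, because binary vectors independent over $\mathbb F_2$ remain independent over $\mathbb K$. The probability of no gain is thus at most
$$
\frac{2^{k-w+t}-2^j}{2^k-2^j}.
$$
Equality holds in the process defining $g_1(w)$. Both processes have increments $0$ or $1$, so they can be coupled with the present gain never below the other. The mean gain is consequently at least $g_1(w)$. Averaging over the two kinds of basis gives at least $g(w)$.

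It remains to bound $\dim\sum_iV_i^*$. Apply (2) to $D_i$ copies of the set of binary vectors of $E_i$, for each $i$. Given $J$, let $A$ be the set of positions with a copy in $J$. The corresponding term of (2) is at least $kr(A)+\sum_{i\notin A}D_i$. Some specialization of the indeterminates therefore has rank at least $k\Phi(D_1/k,\dots,D_N/k)$. Specialization cannot increase rank, which completes the proof. ∎

We now introduce the path of channels. For $s\in[0,1]$, let $\xi\in\{0,1,2\}$ be the sum of two Bernoulli($p$) bits that are identical with probability $s$ and independent otherwise. Thus
$$
\mathbb P(\xi\ge1)=p+(1-s)p(1-p),\qquad \mathbb P(\xi=2)=p-(1-s)p(1-p). \tag{4}
$$
For $K\in\{1,2,4,\dots\}$ and independent copies $\xi_1,\dots,\xi_K$, define
$$
Z_{K,s}=\frac{\xi_1+\dots+\xi_K}{2K}.
$$
All these variables have mean $p$. The variable $Z_{1,1}$ describes the usual symbol erasure channel, and $Z_{K,1}$ is distributed as $\mathrm{Bin}(K,p)/K$. Since $Z_{K,0}$ and $Z_{2K,1}$ have the same law, the segments $s\in[0,1]$ for successive $K$ join into one path.

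**Example 1.** For $k=2$ and $\theta=1$, one finds $g(1)=p+p(1-p)/3$ and $g(2)=2p$. Hence $D/2$ has the law of $Z_{1,2/3}$.

In general, $D/k$ is at least as favorable as a suitable point of the path.

**Lemma 4.** Let $p\in[a,1-a]$. The inequality
$$
\mathbb E\min\{D/k,\tau\}\ge\mathbb E\min\{Z_{K,s},\tau\}\quad\text{for all }\tau\in[0,1] \tag{5}
$$
holds in each of the following cases:

1. $K=1$ and $s=1-\theta/(3k)$;
2. $\theta=1$, $s=1$ and $k\ge C_aK^3$, for a suitable $C_a$ depending only on $a$.

*Proof.* 1) The first coordinates of the vectors of a uniform basis form a uniform nonzero vector of $\mathbb F_2^k$. Its weight is at least $2$ with probability $1-k/(2^k-1)\ge1/3$. Therefore $g_1(1)\ge p+p(1-p)/3$.

The function $\psi(\tau)=\mathbb E\min\{D/k,\tau\}-p\tau$ is concave and vanishes at $0$ and $1$. It follows that
$$
\psi(\tau)\ge\psi(1/k)\min\{\tau,1-\tau\}\ge\frac{\theta p(1-p)}{3k}\min\{\tau,1-\tau\}.
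$$
By (4), the same function for $Z_{1,s}$ equals $(1-s)p(1-p)\min\{\tau,1-\tau\}$.

2) The increment $g_1(w)-g_1(w-1)$ is the probability that $V$ contains a vector whose first nonzero coordinate is $w$. Given $B$, a union bound shows that this is at most $2^{B-w}$. On the complementary event, $V^\perp$ contains a vector whose last nonzero coordinate is $w$, which has conditional probability at most $2^{w-1-B}$. Thus
$$
\mathbb P(D\ge w)\le\mathbb E\min\{1,2^{B-w}\},\qquad \mathbb P(D\le w)\le\mathbb E\min\{1,2^{w-B}\}.
$$
Put $X=D/k$, $Z=Z_{K,1}$ and $x=p(1-p)/(4K)$. Hoeffding's inequality for $B$ gives
$$
\eta:=\mathbb P(|X-p|>x/2)\le2e^{-kx^2/8}+2\cdot2^{-kx/4}.
$$
If $C_a$ is large enough, then $\eta\le\min\{x/2,\,p^K,\,(1-p)^K\}$.

Let $\tau\ge p$. Since the means agree, (5) is equivalent to $\mathbb E(X-\tau)_+\le\mathbb E(Z-\tau)_+$. Note that
$$
\mathbb E(Z-p)_+=\tfrac12\mathbb E|Z-p|\ge\tfrac12\operatorname{Var}Z=2x.
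$$
For $\tau\le p+x$, this gives $\mathbb E(X-\tau)_+\le x/2+\eta\le x\le\mathbb E(Z-\tau)_+$. For $\tau>p+x$, we have $\mathbb E(X-\tau)_+\le(1-\tau)\eta\le(1-\tau)p^K\le\mathbb E(Z-\tau)_+$. The case $\tau\le p$ follows by the same argument for $1-X$ and $1-Z$. ∎

## IV. Analysis of Fractional Erasures

### A. The Extrinsic Threshold

Fix an $M$-symmetric code. Let $\varphi(p)=\varphi_{K,s}(p)$ be the mean of $\Phi/N$ when the $N$ entries are independent copies of $Z_{K,s}$. It is a polynomial in $p$ and $s$, obtained by averaging over $NK$ independent copies of $\xi$.

Set $T=2K\tau$, with $\tau$ as in Lemma 2. Then $T\in\{0,\dots,2K\}$ depends only on the variables at positions $2,\dots,N$. Raising one of these variables by $1$ lowers $T$ by $0$ or $1$. At position $1$, single out $\xi_1$, let $\Sigma=\xi_2+\dots+\xi_K$, and define
$$
L=\min\{(T-\Sigma)_+,2\},\qquad S(p)=\mathbb P(L=1),\qquad b=(1-s)(1-2p).
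$$
By (3), $\Phi$ equals $\min\{\xi_1,L\}/(2K)$ plus a term that does not involve $\xi_1$. By transitivity, all $NK$ variables contribute equally to the derivatives of $\varphi$. From (4) we obtain
$$
\frac{\partial\varphi}{\partial s}=-\frac{p(1-p)}2\,S,\qquad
\gamma(p):=\frac{\partial\varphi}{\partial p}=\frac{1+b}2\,\mathbb P(L\ge1)+\frac{1-b}2\,\mathbb P(L=2). \tag{6}
$$

The variable $\xi$ is stochastically increasing in $p$, and $b$ is nonincreasing. Hence $\gamma$ is nonincreasing in $p$, even if the law of $T$ is held fixed. We may therefore define a random variable $\Theta\in[0,1]$, the *extrinsic threshold*, by $\mathbb P(\Theta>p)=\gamma(p)$ for $p\in[0,1)$. It has density $\rho=-\gamma'$ on $(0,1)$, and
$$
\varphi(p)=\mathbb E\min\{\Theta,p\},\qquad\mathbb E\Theta=\varphi(1)=R. \tag{7}
$$

Let $\sigma=\sigma(K,s)$ be the standard deviation of $\Theta$. Integrating (7) gives $\sigma^2=2\int_0^1(\min\{p,R\}-\varphi(p))\,dp$. Together with (6), this yields
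$$
\frac{\partial\sigma^2}{\partial s}=\int_0^1p(1-p)S(p)\,dp\ \ge\ \frac a2\,\bar S,\qquad \bar S:=\int_a^{1-a}S(p)\,dp. \tag{8}
$$
In particular, $\sigma(K,s)\le\sigma(1,1)$ along the whole path.

The next lemma is the qualitative content of [1], [2]. We include its short proof.

**Lemma 5.** As $M\to\infty$, $\sigma(1,1)\to0$ uniformly over $M$-symmetric codes.

*Proof.* For $K=s=1$, both $\xi$ and $T$ take values in $\{0,2\}$, and $\gamma=\mathbb P(T=2)$. The influences of the monotone event $\{T=2\}$ sum to $\rho$, by Russo's formula. They are constant on stabilizer orbits, so each is at most $\rho/M$.

Fix $x\in(0,1/2)$. Apply Lemma 1 with $\mathcal S$ the whole space and $\Lambda=\sqrt M$. For $p\in[x,1-x]$ and $M\ge4$,
$$
\gamma(1-\gamma)\le C_x\sqrt{2\rho/\ln M}+M^{-1/4}\rho.
$$
Let $m$ be a median of $\Theta$. Since $\int\rho\le1$,
$$
\sigma^2\le\mathbb E|\Theta-m|=\int_0^1\min\{\gamma,1-\gamma\}\,dp\le x+2C_x\sqrt{2/\ln M}+2M^{-1/4}.
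$$
Let $M\to\infty$ and then $x\to0$. ∎

### B. A Lower Bound on the Derivative

The following lemma shows that a wide transition forces the right-hand side of (8) to be large.

**Lemma 6.** Let $s\le s_1<1$, $\Lambda\ge2$ and $\sigma\le a/2$. Then
$$
\sigma\le C_1\sqrt{\bar S/\ln\Lambda}+C_1\sqrt{\Lambda/M}+C_2\bar S. \tag{9}
$$
Here $C_1\ge1$ depends only on $a$ and $s_1$, while $C_2$ may also depend on $K$.

*Proof.* Let $p\in[a,1-a]$. Every value of $\xi$ has probability at least $\lambda=(1-s_1)a^2$, and $1\pm b\ge2a$. Below, $C$ denotes constants depending only on $a$ and $s_1$.

*Step 1: decomposition into levels.* For $j\in[2K]$, put
$$
h_j=\mathbb P(T\ge j),\qquad\rho_j=-\partial h_j/\partial p,\qquad u_j=\min\{\mathbb P(T=j-1),\,\mathbb P(T=j)\}.
$$
With $\pi(l)=\mathbb P(\Sigma=l)$, equation (6) reads $\gamma=\sum_jw_jh_j$, where
$$
w_j=\tfrac{1+b}2\,\pi(j-1)+\tfrac{1-b}2\,\pi(j-2),\qquad\sum_jw_j=1.
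$$
Also $S=\sum_j\pi(j-1)\,\mathbb P(T=j)$. We claim that
$$
\sum_jw_ju_j\le2S,\qquad\sum_jw_j\rho_j\le\rho,\qquad|h_j-\gamma|\le\lambda^{-K}S. \tag{10}
$$
The first bound follows from $w_ju_j\le\pi(j-1)\mathbb P(T=j)+\pi(j-2)\mathbb P(T=j-1)$. The second holds because $\sum_j(\partial w_j/\partial p)\,h_j\le0$, which is the monotonicity of $\gamma$ for a fixed law of $T$. For the third, note that $|h_j-\gamma|\le h_1-h_{2K}=\mathbb P(0<T<2K)$, and that $\pi(l)\ge\lambda^K$ for $0\le l\le2K-2$.

*Step 2: a bound for each $p$.* Consider the nonincreasing Boolean function $\mathbf 1\{T\ge j\}$. The derivatives in $p$ of the two probabilities in (4) are $1+b$ and $1-b$. Differentiating $h_j$ one variable at a time therefore gives $\rho_j\ge2a\sum_y\mathrm{Inf}_y$. By $M$-symmetry, each influence is shared by at least $M$ variables, so
$$
\sum_y\mathrm{Inf}_y^2\le\frac1M\Big(\sum_y\mathrm{Inf}_y\Big)^2.
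$$
On a line where the function is nonconstant, $T$ moves in steps of at most $1$ and so takes both values $j-1$ and $j$. Lemma 1 applies with $\mathcal S$ the less likely of $\{T=j-1\}$ and $\{T=j\}$. It gives
$$
h_j(1-h_j)\le C\sqrt{u_j\rho_j/\ln\Lambda}+C\rho_j\sqrt{\Lambda/M}.
$$
Now use the identity $\gamma(1-\gamma)=\sum_jw_jh_j(1-h_j)+\sum_jw_j(h_j-\gamma)^2$. The Cauchy–Schwarz inequality and (10) yield
$$
\gamma(1-\gamma)\le C\sqrt{S\rho/\ln\Lambda}+C\rho\sqrt{\Lambda/M}+\lambda^{-2K}S^2. \tag{11}
$$

*Step 3: integration.* Let $m$ be a median of $\Theta$. A median lies within one standard deviation of the mean, so $m\in[3a/2,1-3a/2]$. Let $\tilde\Theta$ be $\Theta$ clipped to $[a,1-a]$, and put $Q=\mathbb E(\tilde\Theta-m)^2$. Then $|\Theta-m|\le(2/a)|\tilde\Theta-m|$, and hence $\sigma\le(2/a)\sqrt Q$.

With all integrals over $[a,1-a]$, we have
$$
\int|p-m|\min\{\gamma,1-\gamma\}\,dp=\frac Q2,\qquad\int(p-m)^2\rho\,dp\le Q,\qquad\int|p-m|\,\rho\,dp\le\sqrt Q.
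$$
Moreover, (6) gives $aS\le\min\{\gamma,1-\gamma\}$. By Markov's inequality,
$$
a|p-m|\,S(p)\le\mathbb E|\tilde\Theta-m|\le\sqrt Q.
$$
Multiply (11) by $|p-m|$ and integrate, using Cauchy–Schwarz on the first term. We get
$$
\frac Q4\le\sqrt Q\left(C\sqrt{\bar S/\ln\Lambda}+C\sqrt{\Lambda/M}+a^{-1}\lambda^{-2K}\bar S\right).
$$
Combined with $\sigma\le(2/a)\sqrt Q$, this proves (9). ∎

### C. Contraction Along the Path

**Lemma 7.** Fix $0\le s_0<s_1<1$, let $C_1$ be as in Lemma 6, and define
$$
\Lambda(K,s)=\frac{M\sigma(K,s)^2}{9C_1^2}.
$$
There is $\kappa\in(0,1)$, depending only on $a$, $s_0$ and $s_1$, such that for every $K$ and all $M\ge M_0(a,s_0,s_1,K)$,
$$
\Lambda(K,s_0)\le\max\{2,\ \Lambda(K,s_1)^\kappa\}.
$$

*Proof.* Assume $\Lambda(K,s_0)>2$. By monotonicity, $\Lambda(K,s)>2$ on $[s_0,s_1]$. By Lemma 5, we may also assume $\sigma\le a/2$.

Apply (9) with $\Lambda=\Lambda(K,s)$. Its middle term equals $\sigma/3$, so one of the other two terms is at least $\sigma/3$. In view of (8), every $s\in[s_0,s_1]$ satisfies at least one of
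$$
\frac{\partial\sigma}{\partial s}\ge\frac a{12C_2},\qquad\qquad\frac{\partial\ln\Lambda}{\partial s}\ge\frac a{18C_1^2}\ln\Lambda.
$$
Since $\sigma$ is nondecreasing and at most $\sigma(1,1)$, the first inequality holds on a set of measure at most $12C_2\,\sigma(1,1)/a$. By Lemma 5, this is at most $(s_1-s_0)/2$ for large $M$.

The function $\ln\ln\Lambda$ is nondecreasing, and its derivative is at least $a/(18C_1^2)$ on the remaining set. The claim follows with
$$
\kappa=\exp\left(-\frac{a(s_1-s_0)}{36C_1^2}\right).\qquad∎
$$

## V. Finite-Length Performance of Binary Images

### A. Conditional Entropy

**Theorem 1.** Let $k\ge2$ and $\theta\in(0,1]$. There are $\beta\in(0,1/2)$ and $C<\infty$, depending only on $k$, $\theta$ and $a$, with the following property. For every $M$-symmetric code $\mathcal C$ over $\mathbb F_{2^k}$ of rate $R\in[2a,1-2a]$, and every $\delta\in(0,a]$, the ensemble $\mathscr B(\mathcal C,\theta)$ satisfies
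$$
\bar H(R+\delta)\le\frac{CM^{-2\beta}}{\delta}.
$$
For $\theta=1$, one can take $\beta\ge\frac12-C'k^{-c}$, where $c,C'>0$ depend only on $a$.

*Proof.* Put $p=R+\delta$, and let $(K,s)$ be as in either case of Lemma 4. By (3) and (5), replacing one entry $D_i/k$ by an independent copy of $Z_{K,s}$ cannot increase $\mathbb E\Phi$. Replace all entries in turn. Then (1), Lemma 3 and (7) give
$$
\bar H(p)\le R-\varphi_{K,s}(p)=\mathbb E(\Theta-R-\delta)_+\le\frac{\sigma(K,s)^2}{4\delta}, \tag{12}
$$
where the last step uses $(x-\delta)_+\le x^2/(4\delta)$. It remains to bound $\sigma$. We may assume that $M$ is large, since bounded values of $M$ are absorbed in $C$.

For general $k$ and $\theta$, take $K=1$, $s_0=1-\theta/(3k)$ and $s_1=(1+s_0)/2$. Since $\Lambda(1,s_1)\le M$, Lemma 7 gives
$$
\sigma(1,s_0)^2\le18C_1^2M^{\kappa-1}.
$$
The first claim follows from (12), with $\beta=(1-\kappa)/2$.

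For the second claim, use Lemma 7 with $s_0=0$ and $s_1=1/2$. Now $\kappa$ and $C_1$ depend only on $a$, and
$$
\Lambda(2K,1)=\Lambda(K,0)\le\max\{2,\Lambda(K,1/2)^\kappa\}\le\max\{2,\Lambda(K,1)^\kappa\}.
$$
By induction, $\Lambda(2^j,1)\le\max\{2,M^{\kappa^j}\}$ for each fixed $j$ and all large $M$. Take the largest $j$ with $C_a8^j\le k$. Then (12) gives the theorem with $\beta=(1-\kappa^j)/2$, and $\kappa^j=O(k^{-c})$ for $c=\log_8(1/\kappa)$. The finitely many $k$ for which no such $j\ge1$ exists are covered by the first claim, after enlarging $C'$. ∎

### B. Bit and Block Error Probabilities

Let $P_b$ and $P_B$ be the ensemble averages of the bit erasure probability and the block failure probability under MAP decoding. Over the BEC, this decoder is Gaussian elimination.

**Theorem 2.** In the setting of Theorem 1, let the BEC have capacity $R+\delta$, and let $d$ be the minimum distance of $\mathcal C$. Then
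$$
P_b\le\frac{4CM^{-2\beta}}{\delta^2},\qquad P_B\le\frac nd\cdot\frac{4CM^{-2\beta}}{\delta^2}. \tag{13}
$$
If an outer code with $\lceil\delta n\rceil$ independent uniform binary parity checks is added, the gap to capacity is at most $2\delta+1/n$ and, regardless of $d$,
$$
P_B\le\frac{2CM^{-2\beta}}{\delta^2}+2^{-\delta n/2}. \tag{14}
$$

*Proof.* Differentiating (1) shows that $-\bar H'(p)$ is the average probability that a bit is not determined by the other received bits. This probability is nonincreasing in $p$ and is at least $P_b$. Therefore
$$
P_b\le-\bar H'(R+\delta)\le\frac2\delta\,\bar H(R+\delta/2),
$$
and Theorem 1 gives the first bound in (13). A block failure leaves at least $d$ bits undetermined, which gives the second.

For (14), let $\nu$ be the dimension of the space of image codewords supported on the erased bits. Its mean is $n\bar H(R+\delta)$, so Markov's inequality bounds $\mathbb P(\nu>\delta n/2)$ by the first term of (14). When $\nu\le\delta n/2$, some nonzero word of this space satisfies all outer checks with probability at most $2^{\nu-\delta n}\le2^{-\delta n/2}$. ∎

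For doubly transitive codes, $M=N-1$. Theorem 2 then gives a scaling exponent of at most $1/\beta$. This is finite for all $k\ge2$ and $\theta>0$, and it is $2+O(k^{-c})$ for $\theta=1$. By Markov's inequality, a code drawn from the ensemble exceeds any one of these bounds by a factor $x$ with probability at most $1/x$.

**Example 2 (BCH and QR codes).** Extended primitive narrow-sense BCH codes over $\mathbb F_q$ have length $N=q^t$ and are doubly transitive [13]. Their rates are spaced by at most $t/N$, and the BCH bound gives $d\ge(1-R)N/t$. By (13),
$$
P_B=O\big(N^{-2\beta}\delta^{-2}\log N\big).
$$
Their random binary images thus have scaling exponent at most $1/\beta$ for the block error probability, with no outer code, already over $\mathbb F_4$. Extended QR codes have a doubly transitive group of monomial automorphisms [13], so they are covered by the first bound in (13) and by (14).

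**Example 3 (Interleaved binary codes).** Let $\mathcal C_0$ be any doubly transitive binary linear code. Its span over $\mathbb F_4$ has the same rank function and consists of pairs of codewords of $\mathcal C_0$. In $\mathscr B(\mathcal C,\theta)$, each position is selected with probability $\theta$, and its two bits pass through a random invertible $2\times2$ kernel. For every fixed $\theta>0$, the resulting code has a polynomial gap to capacity. Interleaving $k$ codewords and using $k\times k$ kernels at all positions gives the exponent $2+O(k^{-c})$.

**Remark 1.** The channel itself may supply the randomness. Consider the quaternary partial erasure channel [14]. With probability $\epsilon$ it outputs a uniformly chosen two-element set containing the input, and otherwise it outputs the input. Its capacity is $p=1-\epsilon/2$ quaternary units. Here $V_i$ is again uniform given its dimension, and $g(1)=1-\epsilon/3\ge p+p(1-p)/3$. Lemma 3 and the first case of Lemma 4 use nothing else about the channel. The bound of Theorem 1 therefore holds on this channel for every $M$-symmetric quaternary code, with no randomization of the code.

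## VI. Conclusions

Double transitivity gives a polynomial gap to erasure capacity for random binary images of codes over any fixed field $\mathbb F_{2^k}$ with $k\ge2$. The scaling exponent approaches the optimal value $2$ as $k$ grows. No recursive structure or weight enumerator is needed, so the result applies to BCH and QR codes.

The argument gains only after a positive distance has been traveled along the path, and it gives no improvement at the starting point, the symbol erasure channel. Whether every unmodified binary doubly transitive code has a finite scaling exponent is therefore still open. We have also not estimated $\beta$ numerically, and the value obtained for $k=2$ is small.

## Appendix

### Proof of Lemma 1

The proof follows the semigroup approach to the Eldan–Gross inequality due to van Handel (see also [15]). The martingale step goes back to Falik and Samorodnitsky [16].

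Let $\mathbb E_y$ average over coordinate $y$, and put $\Delta_y=\mathrm{id}-\mathbb E_y$ and $P_t=\prod_y(\mathbb E_y+e^{-t}\Delta_y)$. The operator $P_t$ resamples each coordinate with probability $1-e^{-t}$. Write
$$
v=\operatorname{Var}f,\qquad I=\sum_y\mathrm{Inf}_y,\qquad W=\sum_y\mathrm{Inf}_y^2,\qquad c(t)=\operatorname{Cov}(f,P_tf).
$$
Let $o_y(\omega)$ be the maximum minus the minimum of $P_tf$ on the $y$-line through $\omega$.

*A pointwise gradient bound.* Fix $\omega$, and let $\omega'$ be its resampled version. The coordinates of $\omega'$ are independent, and their atoms have mass at least $(1-e^{-t})\lambda$. The function $f_y(x)=\mathbb E[f(\omega')\mid\omega'_y=x]$ has oscillation $e^to_y(\omega)$. Hence
$$
\operatorname{Var}f_y(\omega'_y)\ge\tfrac12(1-e^{-t})\lambda e^{2t}o_y(\omega)^2.
$$
By Bessel's inequality, these variances sum to at most $\operatorname{Var}f(\omega')\le1/4$. It follows that
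$$
\sum_yo_y(\omega)^2\le\frac1{2\lambda t}. \tag{15}
$$

*An upper bound on $v-c(t)$.* Let $B_y$ be the union of the $y$-lines on which $f$ is nonconstant. Each of these lines contains a point of $\mathcal S$, and $o_y$ is constant on it. Thus $\mathbb E[\mathbf 1_{B_y}o_y^2]\le\lambda^{-1}\mathbb E[\mathbf 1_{\mathcal S}\,o_y^2]$. Cauchy–Schwarz and (15) give
$$
-c'(t)=\sum_y\mathbb E[\Delta_yf\cdot\Delta_yP_tf]\le\sum_y\mathbb E[\mathbf 1_{B_y}o_y]\le\sqrt{\frac{I\,\mathbb P(\mathcal S)}{2\lambda^2t}}.
$$
Integrating from $0$ to $t$,
$$
v-c(t)\le\lambda^{-1}\sqrt{2t\,I\,\mathbb P(\mathcal S)}. \tag{16}
$$

*An upper bound on $c(t)$.* Define $t_0$ by $e^{-t_0}=\lambda^{1/4}/\sqrt3$. The hypercontractivity theorem for product spaces [17, Ch. 10] states that $\|P_{t_0}F\|_2\le\|F\|_{4/3}$ for every real function $F$ on $\Omega^l$.

Let $d_y=\mathbb E[\Delta_yf\mid\omega_1,\dots,\omega_y]$ be the martingale differences of $f$. They satisfy $\|d_y\|_1\le\mathrm{Inf}_y$ and $\sum_y\|d_y\|_2^2=v$. The martingale differences of $P_{t_0}f$ are $P_{t_0}d_y$. Hölder's inequality then gives
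$$
c(2t_0)=\sum_y\|P_{t_0}d_y\|_2^2\le\sum_y\|d_y\|_{4/3}^2\le\sum_y\|d_y\|_1\|d_y\|_2\le\sqrt{Wv}. \tag{17}
$$

If $v\le\Lambda W$, then $v\le\sqrt v\le\sqrt{\Lambda W}$ and the lemma holds. Otherwise, (17) gives $c(2t_0)\le v\Lambda^{-1/2}$. The function $c$ is a nonnegative combination of decaying exponentials, so it is log-convex. At $t=2t_0\ln2/\ln\Lambda\le 2t_0$ we therefore have $c(t)\le v/\sqrt2$. Substituting in (16) yields
$$
\Big(1-\frac1{\sqrt2}\Big)v\le\frac2\lambda\sqrt{\frac{t_0\ln2\cdot I\,\mathbb P(\mathcal S)}{\ln\Lambda}},
$$
which proves the lemma. ∎
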